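# JOINT AND SIMULTANEOUS RUIN OF A MULTIDIMENSIONAL RISK PROCESS: SHARP ASYMPTOTICS IN EVERY DIRECTION

Claude

*Autonomous unpublished manuscript*

The reserves of $d$ insurance companies are modeled by a $d$-dimensional Lévy or renewal risk process. Under Cramér and nonlattice assumptions, we find the exact asymptotics of the probability that all companies are ruined, either simultaneously or at possibly different times, as the initial reserves tend to infinity. The result holds in every dimension and along every ray of the open positive orthant, including the critical rays and the transition windows around them. The exponential rate and the power of the prefactor are read off from finitely many convex programs. The constant is built from Gaussian integrals and constants of Cramér type.

## 1. Introduction

*The multidimensional risk model.* Avram, Palmowski and Pistorius (2008) studied two companies sharing one compound Poisson claim process. Their Theorems 5 and 6 give sharp asymptotics, inside three open cones, for the probability $\psi_{\rm sim}$ of simultaneous ruin and the probability $\psi_{\rm and}$ that both companies are eventually ruined. For a general planar Lévy process they show that $\psi_{\rm and}$ is negligible compared with the sum of the marginal ruin probabilities.

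For $\psi_{\rm sim}$ in dimension $d$, logarithmic asymptotics follow from Collamore (1996). Sharp results are known when the most probable entrance point lies on a smooth part of the boundary [Borovkov and Mogulskii (2001)] or at the vertex of the orthant [Pan and Borovkov (2019), Borovkov and Palmowski (2018)], critical directions being excluded. Pan and Borovkov indicate in a remark the powers to be expected on intermediate faces. The Brownian case was solved by Dębicki, Hashorva, Ji and Rolski (2018).

Less is known about $\psi_{\rm and}$. Dębicki, Kosiński, Mandjes and Rolski (2010) give logarithmic asymptotics for Gaussian processes. Dębicki, Ji and Rolski (2020) obtain sharp asymptotics for planar Brownian motion, except at one critical correlation. Damek and Mentemeier (2025) treat a related planar problem for stochastic recursions.

*Model and problem.* Let the reserves be $X(t)=x-Y(t)$, where $Y$ is a Lévy process in $\mathbb R^d$ starting at $0$. Partition the companies $\{1,\dots,d\}$ into groups $B_1,\dots,B_n$, and set

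$$\tau_j=\inf\{t\ge0: Y_i(t)>x_i\text{ for all }i\in B_j\},\qquad \psi(x)=P(\tau_1<\infty,\dots,\tau_n<\infty).$$

One group gives $\psi_{\rm sim}$, and $d$ singleton groups give $\psi_{\rm and}$. Random walks and renewal risk models are included: ruin occurs at claim epochs, and $\psi$ is unchanged when the embedded walk is run at Poisson times.

We prove that for every partition and every direction $a\in(0,\infty)^d$, under assumptions (A1)–(A3) below,

$$\psi(Ka)\sim C(a)\,K^{-m(a)/2}e^{-\gamma(a)K},\qquad K\to\infty, \tag{1}$$

and we identify $\gamma(a)$, $m(a)\in\{0,\dots,d-1\}$ and $C(a)\in(0,\infty)$. More generally, we allow $x=Ka+O(\sqrt K)$.

*Geometrical considerations.* A most probable path to ruin is piecewise linear and changes direction when groups are ruined. Each company whose ruin imposes a binding constraint must be within a bounded distance of its ruin level at the relevant time, which costs a factor $K^{-1/2}$. Each linear piece has a duration that can fluctuate, which gains a factor $K^{1/2}$. In critical directions some pieces last only a time of order $\sqrt K$, or the path just touches the ruin level of a further company. Both effects enter the constant through Gaussian probabilities.

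*Contents.* Section 2 contains preliminaries, and Section 3 describes the optimal paths. The main result, Theorem 1, and its two-dimensional form are in Section 4. Section 5 gives the proof. Section 6 treats proportional reinsurance and Brownian motion, including the critical correlation mentioned above.

## 2. Preliminaries

Vector inequalities are coordinatewise, $e_i$ are the unit vectors and $\mathbf 1=\sum_ie_i$. We write $y_S$ for the vector equal to $y$ on $S$ and to zero elsewhere, and identify $\mathbb R^S$ with the space of such vectors. In proofs, $c$ and $C$ are positive constants that may change from line to line.

2.1. *Exponential tilting.* Let $\kappa(\theta)=\log Ee^{\theta\cdot Y(1)}$, let $\Xi^o$ be the interior of $\{\kappa<\infty\}$, and let $P^\theta$ be the measure with density process $e^{\theta\cdot Y(t)-t\kappa(\theta)}$. We make a net profit assumption and a nonlattice assumption:

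**(A1)** For each $i$ there is $s>0$ with $\kappa(se_i)<0$.

**(A2)** There is no $u\ne0$ such that $u\cdot Y(t)\in\mathbb Z$ a.s. for every $t$.

Assumption (A2) allows $Y(1)$ to have a singular covariance matrix, as it does under proportional reinsurance.

If $\theta\in\Xi^o$, $\kappa(\theta)=0$, $\kappa(\theta')\le0$ and $\theta'\ne\theta$, then

$$(\theta-\theta')\cdot\nabla\kappa(\theta)>0. \tag{2}$$

Otherwise convexity would force $\kappa$ to vanish on the segment $[\theta,\theta']$. Then $(\theta-\theta')\cdot Y\equiv0$, contrary to (A2).

2.2. *Stone's theorem.* We use the same notation when $Y$ is a random walk in discrete time. For walks we strengthen (A2) to

$$|Ee^{\mathrm iu\cdot Y(1)}|<1\qquad\text{for all }u\neq0. \tag{3}$$

This property passes to tilted laws and to subvectors. Let $\theta\in\Xi^o$, and let $\varphi_\theta$ be the centered normal density with covariance $\nabla^2\kappa(\theta)$. The theorem of Stone (1965) states that, for each $h>0$,

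$$\sup_b\Big|k^{d/2}P^\theta\big(Y(k)\in b+[0,h)^d\big)-h^d\varphi_\theta\Big(\frac{b-k\nabla\kappa(\theta)}{\sqrt k}\Big)\Big|\longrightarrow0. \tag{4}$$

Suppose that $Z$ is a sum of at least $cK$ independent steps with law $P^\theta$, and that a vector $Z'$ and an event $\mathcal E$ are jointly independent of $Z$. Applying (4) to the coordinates in a set $I$ gives

$$P\big((Z+Z')_I\in[-L,L]^I,\ \mathcal E\big)\le C_LK^{-|I|/2}P(\mathcal E). \tag{5}$$

## 3. The optimal paths to ruin

Fix $a\in(0,\infty)^d$. An *order* is a permutation $\pi$ of the groups. Put $S_k=B_{\pi(k)}\cup\dots\cup B_{\pi(n)}$ and

$$\mathcal C_\pi=\{\eta\ge0:\kappa(\eta_{S_k})\le0,\ k=1,\dots,n\},\qquad \gamma(a)=\min_\pi\,\sup_{\eta\in\mathcal C_\pi}\eta\cdot a. \tag{6}$$

Call $\pi$ *optimal* if it attains the minimum. Our Cramér assumption is:

**(A3)** For every optimal $\pi$, the supremum in (6) is attained at a point $\eta$ for which each $\eta_{S_k}$ is zero or lies in $\Xi^o$.

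This holds for all directions and partitions if

$$\mathcal C:=\{\theta\ge0:\kappa(\theta)\le0\}\text{ is bounded and }\mathcal C\setminus\{0\}\subset\Xi^o. \tag{7}$$

Let $\pi$ be optimal, with $\eta$ as in (A3). Among $\eta_{S_1},\dots,\eta_{S_n}$, list the distinct nonzero vectors at which $\kappa$ vanishes, in order of appearance. We call this list $\mathfrak s=(\theta_1,\dots,\theta_r)$ a *scenario*. It is *maximal* if no scenario with the same $\eta$ is longer. With $\theta_{r+1}=0$, define

$$I=\operatorname{supp}\eta,\qquad I_\ell=\operatorname{supp}(\theta_\ell-\theta_{\ell+1}),\qquad J_\ell=\{j:B_j\cap I_\ell\ne\varnothing\},\qquad J=\bigcup_\ell J_\ell,$$

$$v_\ell=\nabla\kappa(\theta_\ell),\qquad \chi_\ell=(\theta_\ell-\theta_{\ell+1})\cdot v_\ell,\qquad m=|I|-r.$$

By (2), $\chi_\ell>0$.

LEMMA 1. (i) *We have $\theta_1=\eta$. The vectors $\bar v_\ell=(v_\ell)_{I_\ell\cup\dots\cup I_r}$ are linearly independent, and $a_I=\sum_\ell\lambda_\ell\bar v_\ell$ with $\lambda_1>0$ and all $\lambda_\ell\ge0$.*

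*Put $t_\ell=\lambda_1+\dots+\lambda_\ell$, and let $\phi$ be the continuous path with $\phi(0)=0$ and slope $v_\ell$ on $(t_{\ell-1},t_\ell)$. Then $\phi(t_\ell)=a$ on $I_\ell$. For each $j$ there is $s_j\in(0,t_r]$ with $\phi(s_j)\ge a$ on $B_j$, where $s_j=t_\ell$ if $j\in J_\ell$.*

(ii) *The maximizer $\eta$ is unique. For $j\in J_\ell$, the only $s\in[0,t_r]$ with $\phi(s)\ge a$ on $B_j$ is $t_\ell$.*

(iii) *If $j\in J_\ell$, $k\le\ell$ and $t_k=t_\ell$, then $\eta_{B_j}\cdot v_k>0$.*

(iv) *If $\mathfrak s$ is maximal and $\varnothing\ne J'\subsetneq J_\ell$, then $\kappa(\theta_{\ell+1}+\sum_{j\in J'}\eta_{B_j})<0$.*

PROOF. (i) By (A1) and convexity, a small positive multiple of $\mathbf 1$ satisfies the constraints in (6) strictly. Thus $\eta\ne0$, and there are Lagrange multipliers $\mu_k\ge0$ with $\mu_k\kappa(\eta_{S_k})=0$. Let $k^*$ be the last index with $\eta_{S_k}\ne0$. Comparing the Lagrangian at $\eta$ and $\eta+se_i$, and letting $s\downarrow0$, gives

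$$a_i\le\sum_{k\le k^*:\ i\in S_k}\mu_k\,\partial_i\kappa(\eta_{S_k}). \tag{8}$$

Here the terms with $k>k^*$ could be dropped because $\kappa(se_i)<0$. For $i\in I$ both signs of $s$ are allowed, so equality holds.

Taking $i\in B_{\pi(1)}$ shows that $\mu_1>0$, whence $\theta_1=\eta$. Set

$$\lambda_\ell=\sum_{k:\ \eta_{S_k}=\theta_\ell}\mu_k,\qquad s_{\pi(k)}=\mu_1+\dots+\mu_{k\wedge k^*}.$$

The assertions about $a_I$ and $\phi$ now restate (8). Linear independence holds because the matrix $((\theta_k-\theta_{k+1})\cdot\bar v_\ell)_{k,\ell}$ is triangular with diagonal $(\chi_\ell)$.

(ii) Take any $s'_j\in(0,t_r]$ with $\phi(s_j')\ge a$ on $B_j$, and any order $\pi'$ along which the $s_j'$ are nondecreasing. For $\eta'\in\mathcal C_{\pi'}$ put

$$\vartheta'(s)=\sum_{j:\,s'_j>s}\eta'_{B_j},\qquad \vartheta(s)=\sum_{j:\,s_j>s}\eta_{B_j}.$$

Then $\kappa(\vartheta'(s))\le0$, and $\vartheta=\theta_\ell$ on $[t_{\ell-1},t_\ell)$. By (2),

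$$\eta'\cdot a\le\int_0^{t_r}\vartheta'(s)\cdot d\phi(s)\le\int_0^{t_r}\vartheta(s)\cdot d\phi(s)=\eta\cdot a,$$

and equality forces $\vartheta'=\vartheta$ on $[0,t_r)$. Hence $\pi'$ is optimal, and by (A3) it has a maximizer $\eta'$. Any such maximizer gives equality, so $\eta'=\eta$ and $s'_j=s_j$ for $j\in J$. This proves (ii). It also shows that every order along which the $s_j$ are nondecreasing is optimal, with maximizer $\eta$.

(iii) Move group $j$ to the position of the first group of $J_k$. The last observation gives $\kappa(\theta_k-\eta_{B_j})\le0$, and (2) applies.

(iv) Permute the groups of $J_\ell$ so that those of $J'$ come last. The same observation shows that the value in question is at most zero. Equality would produce a longer scenario. □

## 4. Sharp asymptotics

4.1. *The constants.* Fix a maximal scenario. For $y\in\mathbb R^{I_\ell}$ let

$$\psi_\ell(y)=P^{\theta_{\ell+1}}\big(\text{for each }j\in J_\ell\text{ there is }t\ge0\text{ with }Y(t)>y\text{ on }B_j\cap I\big),$$

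and define

$$H_\ell=\lim_{R\to\infty}\frac{\chi_\ell}{R}\int_{\{y\in\mathbb R^{I_\ell}:\ 0<\eta\cdot y<R\}}e^{\eta\cdot y}\psi_\ell(y)\,dy. \tag{9}$$

These constants play the role of the Pickands-type constants in the Brownian papers cited above. If $I_\ell=\{i\}$, then $H_\ell/v_{\ell,i}$ is the ordinary Cramér constant $\lim_{y\to\infty}e^{\eta_iy}\psi_\ell(y)$ [Bertoin and Doney (1994)].

To define the Gaussian factor, let $\Sigma_\ell=\nabla^2\kappa(\theta_\ell)+v_\ell v_\ell^\top$, which is positive definite by (A2). Take independent centered Brownian motions $\beta_\ell$ with $\operatorname{Cov}\beta_\ell(1)=\lambda_\ell\Sigma_\ell$. For $z\in\mathbb R^d$, $u\in\mathbb R^r$ and $w\in[0,1]$, set

$$h_\ell(w)=\phi(t_{\ell-1}+w\lambda_\ell)-a,\qquad f_\ell(w)=\sum_{k<\ell}(\beta_k(1)+u_kv_k)+\beta_\ell(w)+wu_\ell v_\ell-z.$$

The function $Kh_\ell+\sqrt Kf_\ell$ will approximate $Y-x$ on the $\ell$th linear piece when that piece has duration $K\lambda_\ell+\sqrt Ku_\ell$. With $\min\varnothing=+\infty$, put

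$$F_j=\min\{f_{\ell,i}(1): i\in B_j\setminus I,\ h_{\ell,i}(1)=0\},\qquad j\in J_\ell,$$

$$F_j=\sup_{\ell,w,\alpha}\ \min\{f_{\ell,i}(w)+\alpha\lambda_\ell v_{\ell,i}: i\in B_j,\ h_{\ell,i}(w)=0\},\qquad j\notin J.$$

The supremum is over $(\ell,w)$ with $h_\ell(w)\ge0$ on $B_j$, and over real $\alpha$, subject to $\alpha\ge0$ if $w=0$ and $\alpha\le0$ if $w=1$. Lemma 1(i) gives $F_j>-\infty$.

Let $V\in\mathbb R^I$ be the Gaussian vector equal to $f_\ell(1)$ on $I_\ell$, and let $p_u$ be its density. Using the usual Gaussian conditional law, define $Q_u=p_u(0)P(f\in\cdot\mid V=0)$ and

$$G(z)=\int_UQ_u\big(\min_jF_j>0\big)\,du,\qquad U=\{u\in\mathbb R^r:u_\ell>0\text{ whenever }\lambda_\ell=0\}. \tag{10}$$

4.2. *Asymptotics.* A superscript $\mathfrak s$ indicates the scenario to which a quantity belongs.

THEOREM 1. *Assume* (A1)–(A3). *For every maximal scenario the limits* (9) *exist, and $H_\ell,G(z)\in(0,\infty)$. If $K\to\infty$ and $(x-Ka)/\sqrt K\to z\in\mathbb R^d$, then*

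$$\psi(x)\sim\sum_{\mathfrak s\ {\rm maximal}}G^{\mathfrak s}(z)\Big(\prod_\ell H^{\mathfrak s}_\ell\Big)K^{-m^{\mathfrak s}/2}e^{-\eta^{\mathfrak s}\cdot x}. \tag{11}$$

*In particular,* (1) *holds with $\gamma(a)$ given by* (6)*, with $m(a)=\min_{\mathfrak s}m^{\mathfrak s}$, and with $C(a)$ the sum of $G^{\mathfrak s}(0)\prod_\ell H_\ell^{\mathfrak s}$ over the scenarios attaining this minimum.*

A scenario arising from several orders is counted once. The theorem is proved in Section 5.

REMARK 1. If $m=0$, each $I_\ell$ is a singleton $\{i_\ell\}$. The equation $V=0$ is then a triangular system in $u$, with diagonal $(v_{\ell,i_\ell})$ and a unique random solution $u^*$. A change of variables in (10) gives

$$G(z)\prod_\ell H_\ell=P\big(u^*\in U,\ \min_jF_j>0\text{ at }u=u^*\big)\prod_\ell C^{(\ell)}, \tag{12}$$

where $C^{(\ell)}$ is the Cramér constant of $Y_{i_\ell}$ under $P^{\theta_{\ell+1}}$.

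REMARK 2. Nonlattice and Cramér assumptions are needed for (1) already when $d=1$. We do not evaluate $H_\ell$ in closed form when $|I_\ell|\ge2$, and we make no claim for $\sqrt K\ll|x-Ka|\ll K$.

4.3. *The asymptotic cones in the plane.* Let $d=2$ and $\{i,j\}=\{1,2\}$, and assume (A1), (A2) and (7). Let $\gamma_i$ and $C_i$ be the adjustment coefficient and Cramér constant of $Y_i$, and put $\theta^{(i)}=\gamma_ie_i$.

If $\partial_j\kappa(\theta^{(i)})<0$, let $\tilde\gamma_j$ and $\tilde C_j$ be the corresponding quantities for $Y_j$ under $P^{\theta^{(i)}}$, and put $\hat\theta^{(i)}=\gamma_ie_i+\tilde\gamma_je_j$. With $v=\nabla\kappa(\theta)$, write

$$\sigma^2(\theta)=\operatorname{Var}^\theta\big(v_2Y_1(1)-v_1Y_2(1)\big),\qquad \Delta_i(\theta,x)=\frac{v_jx_i-v_ix_j}{\sigma(\theta)}\sqrt{\frac{|v|}{|x|}}.$$

Define the cones, boundary rays included,

$$\mathcal D_i=\{a>0:\Delta_i(\theta^{(i)},a)\ge0\},\qquad \widehat{\mathcal D}_i=\{a>0:\Delta_i(\hat\theta^{(i)},a)\ge0\},$$

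where $\widehat{\mathcal D}_i=\varnothing$ if $\hat\theta^{(i)}$ is undefined. Let $\Phi$ be the standard normal distribution function.

COROLLARY 1. *Let $x=Ka+O(\sqrt K)$ and $K\to\infty$.*

(i) *If $a\in\mathcal D_i$, then*
$$\psi_{\rm sim}(x)\sim\psi_{\rm and}(x)\sim C_i\,\Phi(\Delta_i(\theta^{(i)},x))\,e^{-\gamma_ix_i}.$$

(ii) *If $a\in\widehat{\mathcal D}_1\cup\widehat{\mathcal D}_2$, then*
$$\psi_{\rm and}(x)\sim\sum_{i:\ a\in\widehat{\mathcal D}_i}C_i\tilde C_j\,\Phi(\Delta_i(\hat\theta^{(i)},x))\,e^{-\gamma_ix_i-\tilde\gamma_jx_j}.$$

(iii) *For $\psi=\psi_{\rm sim}$ or $\psi_{\rm and}$, every direction not covered above has the form $a=\lambda\nabla\kappa(\eta)$, with $\eta>0$ and $\kappa(\eta)=0$. With the corresponding constant $H_1$ from* (9),
$$\psi(Ka)\sim\frac{H_1}{\sigma(\eta)\sqrt{2\pi\lambda K}}\,e^{-K\eta\cdot a}.$$

PROOF. Passing to subsequences, assume that $(x-Ka)/\sqrt K\to z$. For $\psi_{\rm sim}$ the feasible set in (6) is $\mathcal C$. For $\psi_{\rm and}$, with company $i$ last, it is $\{\eta\in\mathcal C:\eta_i\le\gamma_i\}$.

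If $a\in\mathcal D_k$, then $a\le\lambda\nabla\kappa(\theta^{(k)})$ for some $\lambda>0$, with equality in coordinate $k$. By (2), $\theta^{(k)}$ is the unique maximizer on each feasible set. If $a\in\widehat{\mathcal D}_i$, then $a=\lambda\nabla\kappa(\hat\theta^{(i)})+se_i$ with $\lambda>0$ and $s\ge0$. By (2), the order with $i$ last yields the list $(\hat\theta^{(i)},\theta^{(i)})$.

Otherwise Lemma 1(i), whose proof does not use optimality of the order, excludes these lists. Then $r=1$, $\eta>0$ and $a=\lambda\nabla\kappa(\eta)$, so $\eta$ is the unique maximizer on all of $\mathcal C$.

Consequently, an order with $r=1$ can compete with one with $r=2$ only if both have the same $\eta$, and then its scenario is not maximal. If both orders have $r=2$ and one is not optimal, its term in (ii) is exponentially negligible.

In (i) and (ii), the probability in (12) is $1$ inside the cone. On the boundary ray it equals

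$$P\big(v_j\beta_{1,i}(1)-v_i\beta_{1,j}(1)<v_jz_i-v_iz_j\big),\qquad v=\nabla\kappa(\eta),$$

which is the limit of the stated factor $\Phi$. In (iii), $G(0)$ is the density at zero of a centered normal variable with variance $\lambda\sigma^2(\eta)$. □

## 5. Proof of Theorem 1

5.1. *The Gaussian factor.* Choose $w_0\in(0,1)$ such that $h_1<0$ on $[0,w_0]$. Let $\mathcal T$ be the set of pairs $(\ell,w)$, with $w\ge w_0$ when $\ell=1$. The variables $F_j$ and $V$ depend only on the restriction of $f$ to $\mathcal T$.

Let $\varphi$ be the density of $\zeta=\beta_1(w_0)$. On $\mathcal T$ write $f=\zeta+\bar f$ and $V=\zeta_I+\bar V$. Since $(\bar f,\bar V)$ is independent of $\zeta$,

$$Q_u(A)=E\int_{\mathbb R^{I^c}}\mathbf 1\{\bar f-\bar V+\zeta'\in A\}\,\varphi(\zeta'-\bar V)\,d\zeta'. \tag{13}$$

LEMMA 2. (i) *We have $0<G(z)<\infty$ and $Q_u(F_j=0)=0$.*

(ii) *The value $G(z)$ is unchanged if the $\Sigma_\ell$ are replaced by $\nabla^2\kappa(\theta_\ell)+\rho v_\ell v_\ell^\top$, for any $\rho\ge0$ making these matrices positive definite.*

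(iii) *If $j\notin J$, $f$ is continuous and $f^K\to f$ uniformly on $\mathcal T$, then*
$$\sup_{\mathcal T}\min_{i\in B_j}\big(\sqrt Kh_{\ell,i}(w)+f^K_{\ell,i}(w)\big)\longrightarrow F_j(f).$$

PROOF. (i) Adding $s$ to every coordinate of $\zeta'$ in (13) adds $s$ to every $F_j$. (If $I^c=\varnothing$, all $F_j$ are $+\infty$.) Hence $Q_u(F_j=0)=0$ and $Q_u(\min_j F_j>0)>0$. The vector $V$ has a fixed nonsingular covariance and mean $\sum u_\ell\bar v_\ell-z_I$, so $p_u(0)$ is integrable in $u$ by Lemma 1(i).

(ii) Increasing $\rho$ replaces $\beta_\ell$ by $\beta_\ell+b_\ell v_\ell$, where the $b_\ell$ are independent scalar Brownian motions and $b_\ell=0$ if $\lambda_\ell=0$. Condition on them and substitute $u_\ell+b_\ell(1)$ for $u_\ell$ as the variable of integration. This preserves $U$. The remaining change in $f_\ell(w)$ is $(b_\ell(w)-wb_\ell(1))v_\ell$. It vanishes at $w=0,1$ and is absorbed by $\alpha$ elsewhere.

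(iii) We may take $f^K=f$. As $h_\ell$ is affine with slope $\lambda_\ell v_\ell$, evaluation at $w+\alpha/\sqrt K$ gives the lower bound. For the upper bound, pass to a subsequence along which maximizers $(\ell,w_K)$ converge to $(\ell,w)$. The maxima are bounded below, so $h_\ell(w)\ge0$ on $B_j$. Keep only the coordinates with $h_{\ell,i}(w)=0$ and take the admissible value $\alpha=\sqrt K(w_K-w)$. This bounds the maximum by $F_j(f)+o(1)$. □

5.2. *The local constants.* In Sections 5.2–5.4, $Y$ is a random walk satisfying (A1), (3) and (A3). We use the classical decomposition at a first entrance time, as in Borovkov and Mogulskii (2001) and Pan and Borovkov (2019).

Fix $\ell$. Let $\widehat Y(k)$, $k\in\mathbb Z$, be a two-sided walk in $\mathbb R^{I_\ell}$ with $\widehat Y(0)=0$. Its independent steps $\widehat Y(k)-\widehat Y(k-1)$ are distributed as $Y(1)_{I_\ell}$ under $P^{\theta_\ell}$ for $k\le0$, and under $P^{\theta_{\ell+1}}$ for $k\ge1$.

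Given $y\in\mathbb R^{I_\ell}$, say that $j\in J_\ell$ is *down* at time $k$ if $y+\widehat Y(k)>0$ on $B_j\cap I$. For $M,L\le\infty$, let $\mathcal L_\ell(y;M,L)$ be the event that:

- no group is down at a time $k\in[-M,0)$;
- some group is down at time $0$;
- every group is down at some finite time $k\in[0,L]$.

LEMMA 3. *For a maximal scenario, the limit* (9) *exists and*
$$H_\ell=\int e^{-\eta\cdot y}P(\mathcal L_\ell(y;\infty,\infty))\,dy\in(0,\infty).$$
*The limit is the same for the region $b<\eta\cdot y<b+R$, for any fixed $b$.*

PROOF. Take a union bound over times $k_j\ge0$ at which the groups are down, with $\min_jk_j=0$. Integrating in $y$ and using Lemma 1(iv), we obtain

$$\int e^{-\eta\cdot y}P(\mathcal L_\ell(y;0,\infty))\,dy\le C\sum_{(k_j)}E^{\theta_{\ell+1}}e^{\sum_j\eta_{B_j}\cdot Y(k_j)}\le C\sum_{(k_j)}e^{-c\max_jk_j}<\infty. \tag{14}$$

Next decompose $\psi_\ell(y')$ according to the first time $k$ at which some group exceeds its levels. Tilt the first $k$ steps to $P^{\theta_\ell}$ and substitute $y=Y(k)_{I_\ell}-y'$. The integral over $b<\eta\cdot y'<b+R$ becomes

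$$\int e^{-\eta\cdot y}\,E\sum_{k\ge0}\mathbf 1_{\mathcal L_\ell(y;k,\infty)}\mathbf 1\{b<-\eta\cdot(\widehat Y(-k)+y)<b+R\}\,dy.$$

The walk $-\eta\cdot\widehat Y(-k)$ has drift $\chi_\ell>0$. By renewal theory, its number of visits to the relevant interval, divided by $R$, tends to $1/\chi_\ell$ a.s. and in $L^1$. This number has mean at most $C(1+R)$, uniformly in $y$, and is independent of $\mathcal L_\ell(y;0,\infty)$. Since $\mathcal L_\ell(y;k,\infty)\downarrow\mathcal L_\ell(y;\infty,\infty)$, dominated convergence and (14) give the formula and its finiteness.

For positivity, take $y>0$. All groups are down at time $0$, and by Lemma 1(iii) there is a.s. an earliest time $-k$ at which some group is down. Some value of $k$ therefore occurs on a set of positive $dy\otimes P$ measure. Moving the time origin to $-k$ preserves null sets of the path $y+\widehat Y$, because Lebesgue measure is translation invariant and only $k$ step laws are replaced by equivalent ones. Thus $\mathcal L_\ell(\cdot\,;\infty,\infty)$ has positive measure. □

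5.3. *Localization of the ruin times.* Let $A_\pi=\{\tau_{\pi(1)}\le\dots\le\tau_{\pi(n)}<\infty\}$. For any order and any $\eta'\in\mathcal C_\pi$,

$$P(A_\pi)\le e^{-\eta'\cdot x}. \tag{15}$$

Indeed, with $\sigma_k=\max_{l\le k}\tau_{\pi(l)}$, the process $\exp\{\sum_k\eta'_{B_{\pi(k)}}\cdot Y(t\wedge\sigma_k)\}$ is a positive supermartingale. Its limit is at least $e^{\eta'\cdot x}$ on $A_\pi$.

Choose $\varepsilon>0$ with $3\varepsilon<\lambda_1$ for all scenarios, and put $N=\lfloor\varepsilon K\rfloor$. For a scenario $\mathfrak s$ and a positive integer $L$, let $T_0=0$, $T_\ell=\min_{j\in J_\ell}\tau_j$, and

$$\Lambda_{\mathfrak s}=K^{-m/2}e^{-\eta\cdot x},\qquad U_L=\{u\in[-L,L]^r:u_\ell\ge1/L\text{ whenever }\lambda_\ell=0\}.$$

Let $E_{\mathfrak s}(L)$ be the event that all $\tau_j$ are finite and:

**(E1)** $\big((T_\ell-T_{\ell-1}-K\lambda_\ell)/\sqrt K\big)_\ell\in U_L$;

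**(E2)** $\tau_j\le T_\ell+L$ for $j\in J_\ell$, and $|Y_i(T_\ell)-x_i|\le L$ for $i\in I_\ell$;

**(E3)** $|Y(N)-Nv_1|\le K^{3/4}$.

For fixed $L$ and large $K$, these events are disjoint for distinct scenarios. Different vectors $\eta$ have different gradients by (2), so (E3) determines $\eta$. Then (E1) and (E2) determine the ordered partition $(J_\ell)$.

PROPOSITION 1. *If $\pi$ is optimal with scenario $\mathfrak s$, then $P(A_\pi)=O(\Lambda_{\mathfrak s})$ and*
$$\lim_{L\to\infty}\limsup_{K\to\infty}P(A_\pi\setminus E_{\mathfrak s}(L))/\Lambda_{\mathfrak s}=0.$$

PROOF. List $J=\{j_1,\dots,j_p\}$ in the order $\pi$, and put $\vartheta_k=\sum_{l\ge k}\eta_{B_{j_l}}$. There are indices $1=k_1<\dots<k_r$ with $\vartheta_{k_\ell}=\theta_\ell$; call them *free*. At the other indices $\kappa(\vartheta_k)<0$.

For $g\in\mathbb N_0^p$, let $P_g$ tilt the first $g_1$ steps by $\vartheta_1$, the next $g_2$ by $\vartheta_2$, and so on, leaving all later steps unchanged. Let $W\in\mathbb R^I$ equal $Y(g_1+\dots+g_k)$ on $B_{j_k}\cap I$. Then

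$$dP/dP_g=\exp\Big\{-\eta\cdot W+\sum_kg_k\kappa(\vartheta_k)\Big\}.$$

For $b\in\mathbb N_0^I$, set $\mathcal Q_b=\{W-x_I\in b+(0,1]^I\}$ and

$$\Gamma=\sum_ib_i+\sum_{k\text{ not free}}g_k,\qquad D=\sum_\ell|g_{k_\ell}-K\lambda_\ell|.$$

Let $A_{g,b}$ be the part of $A_\pi\cap\mathcal Q_b$ on which the successive gaps between $0,\tau_{j_1},\dots,\tau_{j_p}$ equal $g$. These events partition $A_\pi$, and for any event $\mathcal E$,

$$P(A_{g,b}\cap\mathcal E)\le e^{-\eta\cdot x-c\Gamma}P_g(\mathcal Q_b\cap\mathcal E). \tag{16}$$

We claim that, for large $K$ and all $g,b$,

$$P_g(\mathcal Q_b)\le CK^{-|I|/2}\Big(\frac{1+\Gamma}{1+D/\sqrt K}\Big)^{d+1}. \tag{17}$$

By Lemma 1(i), on $\mathcal Q_b$ we have $|W-E_gW|\ge cD-C(\Gamma+\sqrt K)$. Also, $g_1<2N$ implies $D\ge\varepsilon K$. Fix a large constant $C_0$.

Suppose first that $D\le C_0(\Gamma+\sqrt K)$. The fraction in (17) is then bounded below, so (5) proves the claim if $g_1\ge2N$. If $g_1<2N$, then $\Gamma\ge cK$, the fraction is at least $c\sqrt K$, and the claim is trivial.

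Suppose next that $D>C_0(\Gamma+\sqrt K)$. Then $|W-E_gW|\ge cD$ on $\mathcal Q_b$. The vector $W-E_gW$ is a sum of at most $C(K+D)$ independent centered terms, whose moments of each order are uniformly bounded. For every integer $q\geq1$, any fixed subsum therefore exceeds $cD/2$ in norm with probability at most

$$C_q\big((K+D)/D^2\big)^q\le C'_q(\sqrt K/D)^q.$$

If $g_1<2N$, take $q=2(d+1)$ and use $D\ge\varepsilon K$. If $g_1\ge2N$, then either the contribution of the first $N$ steps or that of all other steps has norm at least $cD/2$. Apply (5) to steps $N+1,\dots,2N$ in the first case and to steps $1,\dots,N$ in the second, with $q=d+1$. This proves (17).

Since $r\le d$, the sum of $(1+D/\sqrt K)^{-d-1}$ over the free gaps is $O(K^{r/2})$. Thus (16) and (17) give $P(A_\pi)=O(\Lambda_{\mathfrak s})$. They also show that the pairs $(g,b)$ with

$$\Gamma>L',\qquad\text{or}\qquad D>L'\sqrt K,\qquad\text{or}\qquad\min_\ell g_{k_\ell}<\sqrt K/L'$$

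contribute at most $(\delta(L')+o(1))\Lambda_{\mathfrak s}$, where $\delta(L')\to0$ as $L'\to\infty$.

Fix $L'$. There remain $O(K^{r/2})$ pairs, all with $g_1\ge2N$ for large $K$. For $L>2L'+1$ and large $K$, they satisfy (E1) and the first part of (E2). The second part can fail only if one of the at most $L'$ steps in the nonfree gaps has norm exceeding $(L-L'-1)/L'$. That event is independent of the first $N$ steps, and its $P_g$-probability tends to zero uniformly as $L\to\infty$. Failure of (E3) has $P_g$-probability $o(1)$ and is independent of steps $N+1,\dots,2N$. Apply (5) and (16), and let $K$, $L$ and $L'$ tend to infinity, in that order. □

5.4. *The contribution of one scenario.*

PROPOSITION 2. *For every maximal scenario,*
$$\lim_{L\to\infty}\lim_{K\to\infty}P(E_{\mathfrak s}(L))/\Lambda_{\mathfrak s}=G(z)\prod_\ell H_\ell.$$

PROOF. By Lemma 2(ii) we may compute $Q_u$ with $\Sigma_\ell=\nabla^2\kappa(\theta_\ell)$. Fix $L$. Take integers $0=\nu_0<\dots<\nu_r$, depending on $K$, such that the vectors

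$$u^K=\big((\nu_\ell-\nu_{\ell-1}-K\lambda_\ell)/\sqrt K\big)_\ell$$

belong to $U_L$ and converge to $u$. Let $P_\nu$ tilt the steps in $(\nu_{\ell-1},\nu_\ell]$ by $\theta_\ell$. Let $y\in\mathbb R^I$ equal $Y(\nu_\ell)-x$ on $I_\ell$, and define

$$\mu_K=K^{|I|/2}P_\nu\big(\,\cdot\,\cap\{y\in[-L,L]^I\}\big).$$

By (5) these measures have uniformly bounded mass. Writing $E_\nu=E_{\mathfrak s}(L)\cap\{T_\ell=\nu_\ell\text{ for all }\ell\}$, we have

$$P(E_\nu)=K^{-|I|/2}e^{-\eta\cdot x}\int_{E_\nu}e^{-\eta\cdot y}\,d\mu_K. \tag{18}$$

*Step 1: weak convergence.* On $\mathcal T$ define

$$f_\ell^K(w)=\frac{Y(\nu_{\ell-1}+\lfloor w(\nu_\ell-\nu_{\ell-1})\rfloor)-x}{\sqrt K}-\sqrt Kh_\ell(w).$$

Put $Z=Y(\lfloor w_0\nu_1\rfloor)$, $\zeta^K=(Z-E_\nu Z)/\sqrt K$ and $\bar f^K=f^K-\zeta^K$. Let $\bar V^K$ equal $\bar f^K_\ell(1)$ on $I_\ell$, so that $y=\sqrt K(\zeta^K_I+\bar V^K)$.

Fix an integer $M$, and let $\omega^K$ collect the steps in the windows $(\nu_\ell-M,\nu_\ell+L]$. For large $K$ these windows are disjoint, and the law of $\omega^K$ under $P_\nu$ does not depend on $K$. The pair $(\bar f^K,\omega^K)$ is independent of $Z$. By Donsker's theorem it converges in law to $(\bar f,\omega)$. The two limits are independent, since finitely many steps do not affect the rescaled path. By Skorokhod's representation we may assume that the convergence is almost sure.

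Condition on this pair. By (4), $K^{|I|/2}$ times the law of $(y,\zeta^K_{I^c})$, restricted to $y\in[-L,L]^I$, converges vaguely to $\varphi(\zeta'-\bar V)\,dy\,d\zeta'$. Applying (4) to $Z_I$ shows that the total masses converge to the mass of this limit, so the convergence is weak. Since

$$f^K=\bar f^K-\bar V^K+y/\sqrt K+\zeta^K_{I^c},$$

bounded convergence and (13) give, under $\mu_K$,

$$(y,\omega^K,f^K)\ \Longrightarrow\ dy|_{[-L,L]^I}\otimes\operatorname{Law}(\omega)\otimes Q_u. \tag{19}$$

Define

$$F_j^K=K^{-1/2}\min_{i\in B_j\setminus I}(Y_i(\nu_\ell)-x_i),\qquad j\in J_\ell,$$

$$F_j^K=K^{-1/2}\max_{\lfloor w_0\nu_1\rfloor\le k\le\nu_r}\ \min_{i\in B_j}(Y_i(k)-x_i),\qquad j\notin J.$$

By Lemmas 1(i) and 2(iii), these variables converge to the $F_j$, jointly with (19).

*Step 2: exceptional events.* Take $\delta>0$ smaller than $(1-w_0)\lambda_1$ and than every positive $\lambda_\ell$. We discard the following four events.

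(a) For some $k\le\nu_r$, $|Y(k)-K\phi((k/K)\wedge t_r)|>K^{2/3}$. The mean of the difference is $O(\sqrt K)$, so moment bounds give $P_\nu$-probability $o(K^{-d})$. Its $\mu_K$-measure is therefore $o(1)$.

(b) A step in $\omega^K$ has norm exceeding $K^{1/4}$, or $Y_i(k)-Y_i(\nu_r)>K^{1/4}$ for some $i$ and $k>\nu_r$. By (A1), each coordinate of the untilted walk has a finite supremum. This event thus has probability $o(1)$. It is independent of $Z$, so (5) gives $\mu_K$-measure $o(1)$.

(c) For some $\ell$, $j\in J_\ell$ and $M<k\le\delta K$,
$$\eta_{B_j}\cdot\big(Y(\nu_\ell)-Y(\nu_\ell-k)\big)\le L\,\eta\cdot\mathbf 1.$$
The steps involved have tilts $\theta_l$ with $l\le\ell$ and $t_l=t_\ell$. Their projections on $\eta_{B_j}$ have positive means by Lemma 1(iii). Chernoff's bound and (5) give $\mu_K$-measure at most $C_Le^{-cM}$.

(d) For some $j$, $|F_j^K|\le K^{-1/8}$. This has $\mu_K$-measure $o(1)$ by Step 1 and Lemma 2(i).

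*Step 3: identification of the event.* Suppose that $K$ is large, $y\in[-L,L]^I$, and none of (a)–(d) occurs. By (a), condition (E3) holds and no group is ruined before time $\lfloor w_0\nu_1\rfloor$. By (b) and (d), a group $j\notin J$ is eventually ruined if and only if $F_j^K>0$.

A group $j\in J_\ell$ is not ruined before $\nu_\ell-\delta K$, by (a) and Lemma 1(ii). By (c), it is not ruined in $[\nu_\ell-\delta K,\nu_\ell-M)$ either. By (b) and (d), the condition "$Y(k)>x$ on $B_j\setminus I$" holds throughout $[\nu_\ell-M,\nu_\ell+L]$ if $F_j^K>0$, and fails throughout otherwise. Hence $E_\nu$ coincides with

$$\{\min_jF_j^K>0\}\cap\bigcap_\ell\mathcal L_\ell(y_{I_\ell};M,L),$$

where $\mathcal L_\ell$ is evaluated on the $\ell$th window.

For fixed $\omega$, the boundary of each $\mathcal L_\ell$ lies in finitely many hyperplanes in $y$. We may therefore use (19) and then let $M\to\infty$. The integral in (18) converges to

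$$Q_u(\min_jF_j>0)\prod_\ell H_\ell(L),\qquad H_\ell(L):=\int_{[-L,L]^{I_\ell}}e^{-\eta\cdot y}P(\mathcal L_\ell(y;\infty,L))\,dy.$$

As $\nu$ varies, $u^K$ runs through a grid of mesh $K^{-1/2}$ in $U_L$. Summing (18) and using bounded convergence gives

$$P(E_{\mathfrak s}(L))/\Lambda_{\mathfrak s}\longrightarrow\int_{U_L}Q_u(\min_jF_j>0)\,du\ \prod_\ell H_\ell(L).$$

Monotone convergence in $L$ and Lemma 3 finish the proof. □

PROOF OF THEOREM 1 FOR WALKS SATISFYING (3). The ruin event is $\bigcup_\pi A_\pi$, and it contains the disjoint events $E_{\mathfrak s}(L)$. Proposition 2 thus gives the lower bound in (11).

For the upper bound, nonoptimal orders are exponentially negligible by (15). By Proposition 1, an optimal order with a nonmaximal scenario contributes $O(K^{-1/2}\Lambda_{\mathfrak s})$, where $\mathfrak s$ is a maximal scenario with the same $\eta$. Each remaining $A_\pi$ is contained in its event $E_{\mathfrak s}(L)$, up to the error controlled by Proposition 1. Proposition 2 now gives (11). □

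5.5. *Passage to Lévy processes.* Borovkov and Palmowski (2018) passed from walks to Lévy processes by a discretization sandwich. We adapt this idea to several ruin times, and use Poisson sampling to allow singular covariance.

Observe $Y$ at time $0$ and at the epochs of an independent Poisson process of rate $q$. A superscript $q$ refers to the resulting walk, and $\mathbf e_q$ denotes the first epoch.

LEMMA 4. *For any Lévy process, any $x\in\mathbb R^d$ and any $\epsilon>0$, with $\rho=P(Y(\mathbf e_q)>-\epsilon\mathbf 1)$,*
$$\psi^q(x)\le\psi(x)\le\rho^{-n}\psi^q(x-n\epsilon\mathbf 1).$$
*For fixed $\epsilon$, $\rho\to1$ as $q\to\infty$.*

PROOF. The first inequality is clear, and the last assertion follows from right-continuity. Let $\psi^{q,j}(x)$ be the probability that groups $1,\dots,j$ are ruined at observation times and the others at arbitrary times. It suffices to prove

$$\psi^{q,j}(x-\epsilon\mathbf 1)\ge\rho\,\psi^{q,j-1}(x).$$

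On $\{\tau_j<\infty\}$, let $\sigma$ be the first epoch after $\tau_j$. Delete the increments of $Y$ and of the Poisson process on $(\tau_j,\sigma]$, and join the remaining pieces. By the strong Markov property, the new pair of processes has the same law as the original pair restricted to $\{\tau_j<\infty\}$. It is independent of the deleted increment $Y(\sigma)-Y(\tau_j)$, which is distributed as $Y(\mathbf e_q)$.

Suppose the new pair satisfies the event defining $\psi^{q,j-1}(x)$ and the deleted increment exceeds $-\epsilon\mathbf 1$. Restoring the deleted piece lowers each later coordinate by less than $\epsilon$. Moreover, $Y(\sigma)>x-\epsilon\mathbf 1$ on $B_j$. The original pair therefore satisfies the event defining $\psi^{q,j}(x-\epsilon\mathbf 1)$. □

PROOF OF THEOREM 1. Write $Ee^{\mathrm iu\cdot Y(t)}=e^{-t\Psi(u)}$. A step of the observed walk has characteristic function $q/(q+\Psi)$. We have $\operatorname{Re}\Psi\ge0$, and (A2) gives $\Psi(u)\ne0$ for $u\ne0$. Hence (3) holds.

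The cumulant function of the walk is $\kappa^q=-\log(1-\kappa/q)$ where $\kappa<q$, and $+\infty$ elsewhere. The walk therefore satisfies (A1) and (A3) and has the same scenarios as $Y$. Moreover,

$$v_\ell^q=v_\ell/q,\qquad\lambda_\ell^q=q\lambda_\ell,\qquad\lambda_\ell^q\nabla^2\kappa^q(\theta_\ell)=\lambda_\ell\big(\nabla^2\kappa(\theta_\ell)+v_\ell v_\ell^\top/q\big).$$

Rescaling $u$ and applying Lemma 2(ii) gives $G^q(z)=q^rG(z)$.

Since $\kappa(\theta_{\ell+1})=0$, tilting by $\theta_{\ell+1}$ commutes with Poisson observation. Apply Lemma 4 to $\psi_\ell$, with corresponding constant $\rho_\ell$, and then apply Lemma 3 to the walk. The lower and upper limits in (9) lie between

$$qH_\ell^q\qquad\text{and}\qquad\rho_\ell^{-n}e^{n\epsilon\,\eta\cdot\mathbf 1}\,qH_\ell^q.$$

Let $q\to\infty$ and then $\epsilon\to0$. It follows that $H_\ell$ exists in $(0,\infty)$ and that $qH_\ell^q\to H_\ell$. Consequently,

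$$G^q(z)\prod_\ell H_\ell^q\longrightarrow G(z)\prod_\ell H_\ell.$$

Finally, apply (11) for the walk to both bounds in Lemma 4. The shift by $n\epsilon\mathbf 1$ does not change $z$. Letting $K\to\infty$, $q\to\infty$ and $\epsilon\to0$, in this order, proves (11) for $Y$. □

## 6. Examples

6.1. *Proportional reinsurance.* Let $Y_i(t)=S(t)-p_it$ with $p_1>p_2>0$, where $S$ is a Lévy process with a Gaussian part or with nonlattice jumps. Then (A2) holds. Suppose that the adjustment coefficients $\gamma_1>\gamma_2$ exist and that $Ee^{sS(1)}<\infty$ for some $s>\gamma_1$. Then (A1) holds, and so does (7), because $\mathcal C\subset\{\theta_1+\theta_2\le\gamma_1\}$.

For compound Poisson claims, Corollary 1 recovers the regimes of Theorems 5 and 6 of Avram, Palmowski and Pistorius (2008), whose constant in the middle cone is more explicit than ours. It also covers the rays separating their cones. On the boundary ray of $\mathcal D_i$,

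$$\psi_{\rm sim}(x)\sim\psi_{\rm and}(x)\sim\tfrac12C_ie^{-\gamma_ix_i},$$

and on the boundary ray of $\widehat{\mathcal D}_2$,

$$\psi_{\rm and}(x)\sim\tfrac12C_2\tilde C_1e^{-\gamma_2x_2-\tilde\gamma_1x_1}.$$

The corollary applies equally to the Sparre–Andersen model under the assumptions of their Theorem 4, provided neither the claims nor the interarrival times are concentrated on an arithmetic progression. It then replaces their $o(\cdot)$ estimate for $\psi_{\rm and}$ by exact asymptotics.

6.2. *Brownian motion with drift.* Let $Y_i(t)=W_i(t)-\mu_it$, where the $W_i$ are standard Brownian motions with common correlation $\rho$.

First take $d=2$, $0<\mu_1<\mu_2$ and $\rho=(\mu_1+\mu_2)/(2\mu_2)$. For this correlation, Dębicki, Ji and Rolski (2020, Remarks 2.2(a)) bound $e^{2\mu_2K}\psi_{\rm and}(K,K)$ asymptotically between $1/2$ and $1$. Here $\nabla\kappa(\theta^{(2)})=(\mu_2,\mu_2)$, so Corollary 1(i) gives

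$$\psi_{\rm and}(K,K)\sim\tfrac12e^{-2\mu_2K}.$$

Now let $d\ge2$ be arbitrary, $\mu_i=\mu>0$ and $a=\mathbf 1$. All orders are optimal by symmetry.

For $0<\rho<1$, put $\eta=2\mu\mathbf 1/(1+(d-1)\rho)$. Then $\kappa(\eta)=0$, $\nabla\kappa(\eta)=\mu\mathbf 1$, and $\kappa(\eta_S)<0$ for every proper nonempty $S$. There is a single scenario, with $m=d-1$, and

$$\psi_{\rm and}(K\mathbf 1)\sim C\,K^{-(d-1)/2}\exp\Big\{-\frac{2\mu dK}{1+(d-1)\rho}\Big\}.$$

For $-1/(d-1)<\rho<0$, take the identity order and define recursively $\eta_k=2\mu-2\rho\sum_{l>k}\eta_l$. Then $\eta_1>\dots>\eta_d>0$, and all constraints in (6) are equalities. For $l\ge k$,

$$v_{k,l}=-\mu+\rho\sum_{i\ge k}\eta_i+(1-\rho)\eta_l$$

is strictly decreasing in $l$. By induction, the solution of $\sum_{k\le l}\lambda_kv_{k,l}=1$, $l=1,\dots,d$, is positive, so $\eta$ is the maximizer. We obtain $d!$ scenarios, each with $m=0$ and, by (12), with constant $1$. Therefore

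$$\psi_{\rm and}(K\mathbf 1)\sim d!\,\exp\Big\{-2\mu K\sum_{k=0}^{d-1}(1-2\rho)^k\Big\}.$$

For $d=2$, the last two asymptotic formulas agree with Theorem 2.3 of Dębicki, Ji and Rolski (2020).
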